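\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Ex}{\mathbb{E}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[The optimal number of labels in small cancellation]{The optimal number of labels in\\ graphical small cancellation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osajda (2020) proved that sequences of graphs of maximum degree $\Delta$, growing girth and diameter-to-girth ratio at most $A$ have $C'(\lambda)$-small cancellation labellings with finitely many labels. Esperet and Giocanti (2023) reduced the number of labels, and asked to close the gap between their upper and lower bounds. We show that for every $\Delta\ge 3$, $A>1$ and $\lambda\le 1/6$, there is a sharp threshold at $(\Delta-1)^{A/\lambda+2}+1$ labels. Above it, every such sequence can be labelled once finitely many graphs are discarded. Below it, there is such a sequence in which no graph can be labelled. The lower bound comes from an entropy argument applied to random lifts.
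\end{abstract}

\maketitle

\section{Introduction}

Graphical small cancellation theory, introduced by Gromov \cite{Gro03}, is a way to place prescribed finite graphs inside the Cayley graph of a finitely generated group. One labels the edges of graphs $G_1,G_2,\ldots$ with letters from a finite set, and takes the words read along cycles as relators. If every path of length at least $\frac16\girth(G_n)$ in $G_n$ can be identified from its word, then all the graphs embed isometrically in the resulting Cayley graph. Applied to expanders, this produces groups with no coarse embedding in Hilbert space. The same construction has been used to obtain groups of infinite twin-width \cite{BGTT22} and to show that there is no universal Cayley graph \cite{TD26}.

Osajda \cite{Osajda} proved that suitable labellings exist when the degrees are at most $\Delta$, the girth grows, and the diameter is at most $A$ times the girth. The constant $\frac16$ can be replaced by any smaller $\lambda>0$. The number of labels bounds the degree of the Cayley graph, so one would like it to be small. Esperet and Giocanti \cite{EG} showed that $2(\Delta-1)+26(\Delta-1)^{2A/\lambda+2}$ labels are enough, and that the exponent can be lowered to essentially $A/\lambda+2$ by discarding small graphs. They also gave a lower bound of order $\Delta^{1/(2\lambda)+1}$, and asked to close the gap, both for $\Delta=3$ and as $\Delta\to\infty$.

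In this paper we close the gap for all $\Delta\ge3$ and $A>1$: the threshold is $(\Delta-1)^{A/\lambda+2}+1$. The main part of the work is the lower bound. A path can only be identified from its word if there are at least as many words as paths, but this accounts for at most about $(\Delta-1)^{A/\lambda+1}$ labels. The remaining factor $\Delta-1$ looks like a loss due to the probabilistic method. We prove that it cannot be avoided: on suitable random graphs, no labelling does better than a random one.

As an illustration, take $\Delta=3$, $A=\frac32$ and $\lambda=\frac16$. The main theorem of \cite{EG} requires $27262980$ labels, and ours requires $12288$ under the same hypotheses. If finitely many graphs may be discarded, the optimal number of labels is exactly $2050$.

\section{Preliminaries}

We follow the conventions of \cite{EG}. A set of \emph{labels} is a finite set $S$ with an involution $a\mapsto\bar a$ that has no fixed point, so $L=|S|$ is even. A \emph{labelling} of a graph assigns a label $\ell(x,y)$ to each ordered pair of adjacent vertices, with $\ell(y,x)=\overline{\ell(x,y)}$. It is \emph{reduced} if the labels $\ell(x,y)$ leaving any given vertex $x$ are distinct. Paths are directed, their length is their number of edges, and $\ell(P)$ denotes the word read along the path $P$. In a reduced labelling, two paths that carry the same word and are at the same vertex after the same number of steps are equal.

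Let $\mathcal G=(G_n)_{n\ge1}$ be a sequence of finite graphs, and write $g_n=\girth(G_n)$. A labelling of $\mathcal G$ has the \emph{$C'(\lambda)$-small cancellation property} if it is reduced and, for every $n$, a word carried by a path of length at least $\lambda g_n$ in $G_n$ is carried by no other path of $\mathcal G$. We call it a \emph{$C'(\lambda)$-labelling} for short, and use the same term for a single graph.

Throughout the paper $\lambda\in(0,\frac16]$ and $A>0$ are real numbers, $\Delta\ge3$ is an integer, and
\[
d=\Delta-1,\qquad \Lambda=d^{A/\lambda+2}.
\]
We say that $\mathcal G$ is \emph{admissible} if for every $n\ge 1$ the graph $G_n$ has maximum degree at most $\Delta$, $\diam(G_n)\le Ag_n$, and $1<\lfloor\lambda g_n\rfloor<\lfloor\lambda g_{n+1}\rfloor$. Since $\diam(G_n)\ge\lfloor g_n/2\rfloor$, this forces $A\ge\frac12$. Counting vertices by their distance to a fixed vertex gives
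\begin{equation}\label{eq:moore}
|V(G_n)|\le \tfrac{d+1}{d-1}\,d^{Ag_n}.
\end{equation}
Osajda \cite{Osajda} labelled admissible sequences with $2e^4\Delta^{2A/\lambda+2}(4e^4\Delta)^{8A/\lambda+16}$ labels. This was improved as follows.

\begin{theorem}[\cite{EG}]\label{thm:EG}
For every even $L\ge 2d+26\,d^{2A/\lambda+2}$, every admissible sequence has a $C'(\lambda)$-labelling with $L$ labels.
\end{theorem}

The proof uses a counting method of Rosenfeld \cite{Ros20}. In \cite[Section 4]{EG} it is refined for sequences whose first graphs may be discarded. That refinement is carried out there for one family of expanders; in general it would allow any even $L>\Lambda+2d$. Our contribution is the following.

\begin{itemize}
\item We prove a matching lower bound. There are exponentially many labellings and superexponentially many graphs of large girth (see \cite{LS21}, and \cite{BGTT22,TD26} for comparisons of this kind). We show that a fixed labelling works for a superexponentially small proportion of the graphs in a suitable family. For this we use the conditioning technique of Kozma and Samotij \cite{KS23} and a coupling in the style of Marton \cite{Mar86}.
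\item We lower the upper bound to the exact value $\Lambda+1$, by running the argument of \cite{EG} on a uniformly random \emph{reduced} labelling and using Dobrushin's method \cite{Dob70} to control its correlations. We also obtain the exponent $A/\lambda+2$ without discarding any graph.
\end{itemize}

We write $[N]=\{1,\ldots,N\}$. Logarithms are natural, and $H$ denotes Shannon entropy. We use Pinsker's inequality: the total variation distance between two distributions is at most $\sqrt{\delta/2}$, where $\delta$ is their Kullback--Leibler divergence.

\section{Optimal cancellation labellings}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $L$ be a positive even integer, and recall that $\Lambda=(\Delta-1)^{A/\lambda+2}$.
\begin{enumerate}
\item[(i)] If $L\ge6\Lambda$, then every admissible sequence has a $C'(\lambda)$-labelling with $L$ labels. The constant $6$ can be replaced by $1+O(\Delta^{-1/3})$, where the implied constant is absolute.
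\item[(ii)] If $L>\Lambda+1$, then every admissible sequence has a $C'(\lambda)$-labelling with $L$ labels after finitely many of its graphs are discarded.
\item[(iii)] If $A>1$ and $L<\Lambda+1$, then there is an admissible sequence of $\Delta$-regular graphs none of which, even on its own, has a $C'(\lambda)$-labelling with $L$ labels.
\end{enumerate}
\end{theorem}

So for $A>1$, the optimal number of labels in Theorem \ref{thm:EG} is $(1+o(1))\Lambda$ as $\Delta\to\infty$. By \eqref{eq:moore}, part (ii) is the case $b=d^A$ of the next statement, in which the diameter plays no role.

\begin{theorem}\label{thm:size}
Let $b\ge\sqrt d$, and let $\mathcal G$ be a sequence of graphs of maximum degree at most $\Delta$, with $g_1<g_2<\cdots$ and $|V(G_n)|=O(b^{g_n})$. For every even $L>d^2b^{1/\lambda}+1$, there is $n_0$ such that $(G_n)_{n\ge n_0}$ has a $C'(\lambda)$-labelling with $L$ labels.
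\end{theorem}

By (iii) and \eqref{eq:moore}, this threshold is also sharp whenever $b>d$.

Connected graphs with a $C'(1/6)$-labelling embed isometrically in the Cayley graph of the group that they define \cite{Gro03,Oll06,Gru15}. This has the following consequence.

\begin{corollary}
For every admissible sequence and every even $L>\Lambda+1$, there is a group with a symmetric set of at most $L$ generators whose Cayley graph contains isometric copies of all but finitely many graphs of the sequence.
\end{corollary}

For Chiu's cubic Ramanujan graphs \cite{Chiu92} one can take $b=2^{3/4}$ (see \cite[Section 4]{EG}). With $\lambda=\frac16$, Theorem \ref{thm:size} then labels infinitely many of them with $92$ labels, compared with $96$ in \cite{EG}.

\medskip

The rest of this section proves the upper bounds; part (iii) is proved in Section \ref{sec:lower}. The first lemma is established within the proof of \cite[Theorem 3.1]{EG}. We give a shorter argument.

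\begin{lemma}\label{lem:unique}
Let $P\ne Q$ be paths of length $\gamma$ in a graph of girth greater than $2\gamma$. If two reduced labellings $\ell,\ell'$ agree outside $E(P)$ and satisfy $\ell(P)=\ell(Q)$ and $\ell'(P)=\ell'(Q)$, then $\ell=\ell'$.
\end{lemma}

\begin{proof}
Suppose that the set $J$ of positions where $\ell(P)$ and $\ell'(P)$ differ is non-empty. It is also the set of positions where $\ell(Q)$ and $\ell'(Q)$ differ. Hence there is a permutation $\phi$ of $J$ such that for $j\in J$, the $j$-th edge of $Q$ is the $\phi(j)$-th edge of $P$. By the girth assumption, $P\cap Q$ is a path.

If $P$ and $Q$ traverse it in the same direction, then $\phi$ is a translation, so it is the identity, and $P=Q$ since $\ell$ is reduced. Otherwise $\phi(j)=c-j$ for some $c$, and $P\cap Q$ contains the edges of $Q$ at all positions between $j$ and $c-j$. If $c$ is odd, then $P$ and $Q$ are at the same vertex after $(c-1)/2$ steps, so again $P=Q$. If $c$ is even, they cross the same edge in opposite directions at step $c/2$, so some label equals its inverse. Each case is a contradiction.
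\end{proof}

Let $\gamma_n=\lceil\lambda g_n\rceil$. We may assume that $g_1\ge12$, so $2\gamma_n<g_n$. We label the graphs one after the other. Suppose that the graphs $G_i$ with $i<n$ have received labellings $\ell_i$, and let $\ell=\ell_n$ be a uniformly random reduced labelling of $G_n$. An edge is adjacent to at most $2d$ others, each of which forbids one label, so reduced labellings exist when $L>2d$.

A \emph{conflict of type $i\le n$} is a pair $\kappa=(P,Q)$ of distinct paths of length $\gamma_i$, with $P$ in $G_n$ and $Q$ in $G_i$. It \emph{occurs} if $\ell(P)=\ell_i(Q)$. Its \emph{support} is $E(P)$ if $i<n$, and $E(P)\cup E(Q)$ if $i=n$. Distinct paths with the same word start at distinct vertices, so their initial segments are distinct. It is therefore enough to find, at each step $n$, a labelling $\ell$ for which no conflict occurs.

Give each edge $e$ of $G_n$ a direction, and let $\mathcal C(e)$ be the set of conflicts in which $P$ traverses $e$ in that direction. Up to reversing both paths, and exchanging them when $i=n$, every conflict whose support contains $e$ belongs to $\mathcal C(e)$. The number of conflicts of type $i$ in $\mathcal C(e)$ is at most
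\begin{equation}\label{eq:conf}
\gamma_id^{\gamma_i-1}\cdot|V(G_i)|\,(d+1)\,d^{\gamma_i-1}.
\end{equation}
The next lemma is a probabilistic form of the counting argument of \cite{Ros20,EG}.

\begin{lemma}\label{lem:local}
Suppose that each conflict $\kappa=(P,Q)$ comes with a set of edges $F_\kappa\supseteq E(P)$ and a number $p_\kappa$ such that, conditionally on any labels outside $F_\kappa$, it occurs with probability at most $p_\kappa$. If some $\tau\in(0,1)$ satisfies
\begin{equation}\label{eq:local}
\sum_{\kappa\in\mathcal C(e)}p_\kappa\,\tau^{1-|F_\kappa|}\le1-\tau\qquad\text{for all }e\in E(G_n),
\end{equation}
then with positive probability no conflict occurs.
\end{lemma}

\begin{proof}
For $F\subseteq E(G_n)$, let $f(F)$ be the probability that no conflict with support in $F$ occurs, so $f(\emptyset)=1$. We show by induction on $|F|$ that $f(F)\ge\tau f(F\setminus\{e\})$ for all $e\in F$. The event defining $f(F\setminus F_\kappa)$ depends only on the labels outside $F_\kappa$. Hence
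\[
f(F\setminus\{e\})-f(F)\le\sum_{\kappa\in\mathcal C(e)}p_\kappa f(F\setminus F_\kappa)\le\sum_{\kappa\in\mathcal C(e)}p_\kappa\,\tau^{1-|F_\kappa|}f(F\setminus\{e\}),
\]
where the second inequality is the induction hypothesis. We conclude by \eqref{eq:local}.
\end{proof}

Given the labels outside $E(P)$, there are at least $(L-2d)^{\gamma_i}$ reduced ways to label $P$. At most one of them makes $\kappa$ occur: this is clear if $i<n$, and is Lemma \ref{lem:unique} if $i=n$. So we can always take
\begin{equation}\label{eq:crude}
F_\kappa=E(P),\qquad p_\kappa=(L-2d)^{-\gamma_i}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Use \eqref{eq:crude} for all conflicts. Let $x\in(0,1)$ and $\tau=\Lambda/(x(L-2d))$. By \eqref{eq:moore}, \eqref{eq:conf} and $g_i\le\gamma_i/\lambda$, the sum in \eqref{eq:local} is at most
\[
\tau\,\frac{(d+1)^2}{d^2(d-1)}\sum_i\gamma_ix^{\gamma_i}\le\tau\,\frac9{2d}\sum_i\gamma_ix^{\gamma_i}.
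\]
So Lemma \ref{lem:local} applies as soon as
\[
L\ge2d+\frac\Lambda x\Big(1+\frac9{2d}\sum_i\gamma_ix^{\gamma_i}\Big).
\]
The integers $m_i=\lfloor\lambda g_i\rfloor\ge2$ are distinct, and $\gamma_i\in\{m_i,m_i+1\}$. Moreover $\Lambda\ge d^5\ge16d$. For $x=\frac13$ we have $\sum_i\gamma_ix^{\gamma_i}\le\sum_{m\ge2}m3^{-m}=\frac5{12}$, and the right-hand side is at most $\frac{95}{16}\Lambda<6\Lambda$. For $x=1-d^{-1/3}$ we have $\sum_i\gamma_ix^{\gamma_i}\le\sum_{m\ge0}(m+1)x^m=d^{2/3}$, and the right-hand side is $(1+O(d^{-1/3}))\Lambda$.
\end{proof}

To reach the exact threshold we must replace $L-2d$ by $L-1$ in \eqref{eq:crude}. Distances between edges are now measured in the line graph, and $B_R(P)$ denotes the set of edges at distance at most $R$ from $E(P)$.

\begin{lemma}\label{lem:mix}
Let $L>4d$ and $\epsilon>0$, and let $R\ge1$ satisfy $\big(\frac{2d}{L-2d}\big)^R\le\frac\epsilon{L-1}$. Let $P$ be a path of length $\gamma$ in $G_n$, with $g_n>\gamma+2R+1$. Conditionally on any labels outside $B_R(P)$, the probability that $\ell(P)$ equals a given word is at most $\big(\frac{1+\epsilon}{L-1}\big)^\gamma$.
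\end{lemma}

\begin{proof}
Reveal the labels of $P$ in order. Let $e$ be the next edge, and let $\nu$ be the current conditional law of $\ell$. It suffices to show that under $\nu$, each label of $e$ has probability at most $\frac{1+\epsilon}{L-1}$.

By the girth assumption, the edges at distance at most $R$ from $e$ form a tree $T$, and the revealed edges of $T$ form a (possibly empty) path leading to $e$. Let $\nu'$ be the uniform law on the reduced labellings of $T$ that have the revealed labels on this path. The number of reduced extensions to $T$ of a reduced labelling of a subtree does not depend on that labelling, as one sees by adding pendant edges one at a time. So under $\nu'$, the label of $e$ is uniform on a set of size $L-1$ or $L$.

For a coupling of $\nu$ and $\nu'$, let $\delta_f$ be the probability that the two labellings differ on $f\in E(T)$. Choose the coupling to minimize $\sum_f\delta_f$. Let $f$ be an unrevealed edge at distance less than $R$ from $e$. Under both laws, given all other labels, the label of $f$ is uniform among the labels not forbidden by the adjacent edges. If the two labellings differ on $j$ of these edges, the two uniform laws are at total variation distance at most $j/(L-2d)$. Resampling $f$ in both labellings with an optimal coupling gives a new coupling of $\nu$ and $\nu'$, in which only $\delta_f$ can change. By minimality,
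\[
\delta_f\le\frac{2d}{L-2d}\,\max\{\delta_{f'}: f'\text{ adjacent to }f\}.
\]
As $\delta_f=0$ on revealed edges, iterating gives $\delta_e\le\big(\frac{2d}{L-2d}\big)^R\le\frac{\epsilon}{L-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
We have $L>d^5+1$, so $L-2d\ge7d^2$. Choose $\epsilon\in(0,1)$ such that
\[
x:=(1+\epsilon)^2d^2b^{1/\lambda}/(L-1)<1,
\]
and take $R$ as in Lemma \ref{lem:mix}. There is $c_R\ge1$, depending only on $R$ and $\Delta$, such that $|B_R(P)|\le c_R|E(P)|$ for every path $P$. Let $\tau=(1+\epsilon)^{-1/c_R}$. We discard the graphs $G_i$ with $i<n_0$, where $n_0$ is large.

Call a conflict \emph{near} if it has type $n$ and $Q$ has an edge in $B_R(P)$. For near conflicts we use \eqref{eq:crude}. For the other conflicts, the word on $Q$ is determined by the labels outside $B_R(P)$, so by Lemma \ref{lem:mix} we can take $F_\kappa=B_R(P)$ and $p_\kappa=\big(\frac{1+\epsilon}{L-1}\big)^{\gamma_i}$. In both cases $\tau^{1-|F_\kappa|}\le(1+\epsilon)^{\gamma_i}$.

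There are $O(\gamma_n^3d^{2\gamma_n})$ near conflicts in $\mathcal C(e)$. Together with \eqref{eq:conf}, this shows that the sum in \eqref{eq:local} is
\[
O\Big(\gamma_n^3\,(2/7)^{\gamma_n}+\sum_{i\ge n_0}\gamma_ix^{\gamma_i}\Big).
\]
Each integer equals $\gamma_i$ for at most $\lceil1/\lambda\rceil$ indices $i$. So this quantity tends to $0$ as $n_0\to\infty$, uniformly in $n\ge n_0$, and Lemma \ref{lem:local} applies for $n_0$ large enough.
\end{proof}

\section{Graphs that need many labels}\label{sec:lower}

The graphs of Theorem \ref{thm:main}(iii) consist of a fixed graph together with a random matching. We will consider paths made of a bounded number of long segments of the fixed graph, joined by edges of the matching. We first isolate a statement about permutations.

Let $\Sigma\subseteq[N]^2$ be a set of pairs $s=(s^-,s^+)$, called \emph{segments}, with \emph{ends} $s^-$ and $s^+$. We say that $\Sigma$ is \emph{$D$-regular} if every $i\in[N]$ equals $s^-$ for exactly $D$ segments and equals $s^+$ for exactly $D$ segments. Fix $r\ge2$. A \emph{route} is an arbitrary sequence $P=(s_1,\ldots,s_r)$ of segments. Its \emph{links} are the $r-1$ pairs $(s_j^+,s_{j+1}^-)$, and the \emph{tail} of a link is its first coordinate. A map $\pi$ from a subset of $[N]$ to $[N]$ \emph{realizes} $P$ if all the links of $P$ have the form $(i,\pi(i))$. Given a colouring of $\Sigma$, a permutation of $[N]$ is \emph{separating} if the routes that it realizes have pairwise distinct sequences of colours.

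\begin{proposition}\label{prop:perm}
For all $r\ge2$ and $C>0$ there is $D_0$ with the following property. Let $D\ge D_0$, $M\ge D^2$ and $N\ge D^5(M/D^2)^r$ be integers. For every $D$-regular $\Sigma\subseteq[N]^2$ and every colouring of $\Sigma$ with at most $M$ colours, fewer than $e^{-CN}N^N$ permutations are separating.
\end{proposition}

The idea is that a large family of permutations, after conditioning on a few values, behaves on a small random set of coordinates like a map with independent values. For such a map, the Cauchy--Schwarz inequality produces many pairs of routes with the same colours, too many for a few changes to destroy them all.

\begin{proof}
Asymptotic notation refers to $D\to\infty$. The hypotheses imply $N\ge D^5$ and $M\le\sqrt N$. Splitting colour classes keeps separating permutations separating. So we may assume that there are at most $3M$ colours, each used on at most $ND/M$ segments.

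A \emph{twin} is an ordered pair of routes with the same sequence of colours. It has $q:=2r-2$ links, which occupy $q$ \emph{slots}. There are at most $Z:=((ND)^2/M)^r$ twins. We set
\[
\mu:=ZN^{-q}=N^2(D^2/M)^r.
\]

\begin{claim}\label{cl:count}
The number of twins with prescribed links in $j$ given slots is at most $ZN^{-j-1}$ if $j=1$, and at most $ZN^{-j-1}/D$ if $j\ge2$.
\end{claim}

Let $z$ be the total number of maximal runs of consecutive prescribed slots in the two routes. Then $2z$ segments have exactly one prescribed end, and $j-z$ segments have two. These segments can be chosen in $D$ ways and in at most one way respectively, instead of $ND$. Let $y$ be the number of positions at which the segments of both routes have a prescribed end. At any other position, we choose last a segment with no prescribed end; its colour is then imposed, which leaves at most $ND/M$ choices. The number of twins is thus at most
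\[
Z\,M^yN^{-2z}(ND)^{-(j-z)}=ZN^{-j}\cdot M^yN^{-z}D^{z-j}.
\]
If $z=1$, then $y=0$ and the claim follows. If $z\ge2$, we use $2y\le j+z$ and $y\le r$ to get
\[
M^yN^{-z}D^{z-j}\le(D^2/N)^z(M/D^2)^y\le D^4N^{-2}(M/D^2)^r\le\frac1{ND}.
\]
This proves Claim \ref{cl:count}.

\smallskip

Call a twin \emph{proper} if its $q$ links have distinct tails. The two routes of a proper twin are distinct. Requiring two given segments of a twin to have the same end $s^+$ multiplies the bound $Z$ by $1/N$ if they are at different positions, and by $M/N$ if they are at the same position. So there are at most $q^2ZM/N=o(Z)$ improper twins.

Suppose for a contradiction that at least $e^{-CN}N^N$ permutations are separating, and let $\pi$ be a uniformly random one. Let $K=e^{4r(2C+1)}$. Let $T$ be an integer depending only on $r$ and $C$, to be chosen at the end, and let $m=\lfloor N/(4rT)\rfloor$.

\medskip\noindent\emph{Conditioning.}
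Let $i_1,\ldots,i_N$ be a uniformly random ordering of $[N]$, independent of $\pi$. For $0\le t<N$, let
\[
\mathcal H_t=(i_1,\pi(i_1),\ldots,i_t,\pi(i_t)),\qquad h_t=H\big(\pi(i_{t+1})\mid\mathcal H_t,i_{t+1}\big).
\]
By symmetry, $H(\pi(i_{t'})\mid\mathcal H_t,i_{t'})=h_t$ for all $t'>t$. Since conditioning does not increase entropy, $\log N\ge h_0\ge h_1\ge\cdots$. By the chain rule, $\sum_th_t=H(\pi)\ge N\log N-CN$. It follows that $h_t\ge\log N-2C$ for all $t\le N/2$. We can therefore fix $t\in\{0,m,\ldots,(T-1)m\}$ with
\begin{equation}\label{eq:flat}
h_t-h_{t+m}\le2C/T.
\end{equation}
Let $p(i,j)=\Pr(\pi(i)=j\mid\mathcal H_t)$. This is a random doubly stochastic matrix. Call a pair $(i,j)$ \emph{heavy} if $p(i,j)>K/N$, and \emph{light} if $0<p(i,j)\le K/N$. A route or a twin is light if all its links are light. Since $N>K$, the tail of a light link is not among $i_1,\ldots,i_t$.

Each term $p(i,j)\log(Np(i,j))$ is at least $-1/N$. So for every $i$,
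\[
\log K\sum_{j:\,(i,j)\text{ heavy}}p(i,j)\le1+\sum_jp(i,j)\log(Np(i,j)).
\]
For $i=i_{t+1}$, the right-hand side has expectation $1+\log N-h_t\le2C+1$. The $t\le N/(4r)$ rows $i_1,\ldots,i_t$ each have total mass $1$. By the choice of $K$, we obtain
\begin{equation}\label{eq:heavy}
\Ex\sum_{(i,j)\text{ heavy}}p(i,j)\le\frac N{4r}+\frac N{4r}=\frac N{2r}.
\end{equation}

The \emph{weight} of a route or a twin is the product of $p$ over its links. Choose a random route as follows: $s_1$ is uniform in $\Sigma$, $s_{j+1}^-$ has law $p(s_j^+,\cdot)$, and $s_{j+1}$ is uniform among the $D$ segments with this end. The probability of a route is its weight divided by $ND^r$. Since $\Sigma$ is regular and $p$ is doubly stochastic, each link has law $p/N$. By \eqref{eq:heavy}, the total weight $W$ of the light routes therefore satisfies $\Ex W\ge ND^r/2$.

There are at most $(3M)^r$ sequences of colours, so by the Cauchy--Schwarz inequality the light twins have total weight at least $W^2/(3M)^r$. This has expectation at least $\mu/(4\cdot3^r)$. The improper light twins contribute at most $(K/N)^q\cdot o(Z)=o(\mu)$. Hence
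\begin{equation}\label{eq:weight}
\Ex\big[\text{total weight of the proper light twins}\big]\ge\frac\mu{5\cdot3^r}.
\end{equation}

\medskip\noindent\emph{Coupling.}
Let $I=\{i_{t+1},\ldots,i_{t+m}\}$. We define a random map $\xi\colon I\to[N]$. For $j=1,\ldots,m$ in turn, let $\nu_j$ be the law of $\pi(i_{t+j})$ given $\mathcal H_{t+j-1}$ and $i_{t+j}$. Using fresh randomness, draw $\xi(i_{t+j})$ so that $(\pi(i_{t+j}),\xi(i_{t+j}))$ is an optimal coupling of $\nu_j$ and $p(i_{t+j},\cdot)$. Conditionally on $\mathcal H_t$ and the ordering, the values $\xi(i)$, $i\in I$, are then independent, with laws $p(i,\cdot)$.

The expected divergence of $\nu_j$ from $p(i_{t+j},\cdot)$ equals $h_t-h_{t+j-1}$, which is at most $2C/T$ by \eqref{eq:flat}. Let $I'=\{i\in I:\xi(i)\ne\pi(i)\}$ and $\theta=m/(N-t)$. The inequalities of Pinsker and Jensen give
\begin{equation}\label{eq:bad}
\Ex|I'|\le m\sqrt{C/T}\le\theta N\sqrt{C/T}.
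\end{equation}

\medskip\noindent\emph{Counting twins.}
Let $Y$ be the number of proper light twins both of whose routes are realized by $\xi$, and let $Y_i$ be the number of those that have a link with tail $i$. Given $\mathcal H_t$, the set $I$ is a uniform $m$-subset of the $N-t$ remaining indices. It contains $j\le 2q$ given such indices with probability at most $\theta^j$ and at least $(1-o(1))\theta^j$. So \eqref{eq:weight} gives
\begin{equation}\label{eq:first}
\Ex Y\ge\frac{\theta^q\mu}{6\cdot3^r}.
\end{equation}

Next, $\sum_iY_i^2$ is at most $q$ times the number of ordered pairs of twins counted by $Y$ that share a link. Consider the pairs that share exactly $j$ links. There are at most $Z$ choices for the first twin, and at most $(q+1)^q$ ways to place some of its links in the slots of the second. Claim \ref{cl:count} then bounds the number of choices for the second twin. The pair has $2q-j$ distinct links. Given $\mathcal H_t$, if they are all light, then they are all realized with probability at most $(\theta K/N)^{2q-j}$ (the probability is $0$ if two of them have the same tail). Therefore
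\[
\Ex\sum_iY_i^2\le q(q+1)^qK^{2q}\,\frac{\mu^2}N\Big(\theta^{2q-1}+\sum_{j=2}^q\frac{\theta^{2q-j}}D\Big).
\]
As $\theta\ge1/(5rT)$, for large $D$ we get
\begin{equation}\label{eq:second}
\Ex\sum_iY_i^2\le C_1\theta^{2q-1}\mu^2/N,
\end{equation}
where $C_1=2q(q+1)^qK^{2q}$ does not depend on $T$.

Since $\pi$ is separating, it does not realize both routes of any proper twin. So every twin counted by $Y$ has a link with tail in $I'$, and $Y\le\sum_{i\in I'}Y_i$. By the Cauchy--Schwarz inequality, \eqref{eq:bad} and \eqref{eq:second},
\[
(\Ex Y)^2\le\Ex|I'|\cdot\Ex\sum_iY_i^2\le C_1\sqrt{C/T}\;\theta^{2q}\mu^2.
\]
This contradicts \eqref{eq:first} if $T$ is chosen so that $C_1\sqrt{C/T}<(6\cdot3^r)^{-2}$.
\end{proof}

We now construct the graphs. The switchings below go back to Erd\H os and Sachs \cite{ES63}, and the diameter is bounded by an exploration in the spirit of Bollob\'as and Fernandez de la Vega \cite{BF82}.

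\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Since $A>1$ and $L-1<d^{A/\lambda+2}$, we can choose $a\in(1,A)$ and $\rho\in(1,d)$ with $L-1<d^{a/\lambda}\rho^2$ and $a\log d/\log\rho<A$. We then choose $r\ge2$ so large that
\begin{equation}\label{eq:r}
\frac{a\log d}{\log\rho}+\frac{4\lambda}r<A,\qquad
d^a>\rho^{5\lambda/r}\max\Big\{1,\frac{L-1}{\rho^2}\Big\}^\lambda,\qquad
a>1+\frac{2\lambda}r.
\end{equation}
Let $t_0$ be a positive integer with $2^{-1/t_0}d>\rho$, and fix a finite connected $\Delta$-regular graph $X$ of girth greater than $2t_0$ \cite{ES63}. Let $uv$ be an edge on a cycle of $X$, and let $X_0=X-uv$. The graph $X_0$ is connected and has minimum degree at least $2$. Let $c$ be its diameter, and let $c_0$ be the length of one of its cycles.

\begin{claim}\label{cl:walks}
For all large $j$ and all $y,z\in V(X_0)$, there is $k\in[j,j+2c]$ such that $X_0$ has at least $\rho^k$ non-backtracking walks of length $k$ from $y$ to $z$.
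\end{claim}

A non-backtracking walk of positive length in $X_0$ has $d^{t_0}$ non-backtracking continuations of length $t_0$ in $X$. They form a tree, so at most $d^{t_0-1}\le d^{t_0}/2$ of them use $uv$. Hence $X_0$ has $\Omega((2^{-1/t_0}d)^j)$ non-backtracking walks of length $j+c$ starting at $y$. Append to each of them a fixed shortest path from its last vertex to $z$, and cancel all backtracks. The resulting walk has length in $[j,j+2c]$, and arises from at most $|V(X)|$ of the original walks. Claim \ref{cl:walks} follows by the pigeonhole principle.

\smallskip

Let $g$ be a large multiple of $c_0$. Apply Claim \ref{cl:walks} with $j=\lceil\lambda g/r\rceil$, $y=v$ and $z=u$ to obtain $k=\lambda g/r+O(1)$. Set
\[
N=\lceil d^{ag}\rceil,\qquad D=\lfloor\rho^k\rfloor,\qquad M=\max\{D^2,L(L-1)^k\},\qquad\beta=2d^g.
\]
Note that $D$ is at least a fixed positive power of $N$. By \eqref{eq:r} and $\lambda\le\frac16$, for large $g$ we have
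\begin{equation}\label{eq:par}
\begin{gathered}
N\ge D^5(M/D^2)^r,\qquad\beta\le N/(32D^2),\\
\lambda g\le r(k+1)<g,\qquad 6k+4c<g.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Lifts of girth $g$.}
A \emph{lift} of $X$ is a graph on $V(X)\times[N]$ in which each edge $yz$ of $X$ is replaced by a perfect matching between $\{y\}\times[N]$ and $\{z\}\times[N]$. Lifts are $\Delta$-regular. Two edges of the same matching are \emph{far} if every path joining them has length at least $g$. Each edge is far from all but at most $\beta$ edges of its matching, itself included.

Let $e=yz$ and $e'=y'z'$ be far edges of a lift $G$, with $y$ and $y'$ on the same side of their matching. \emph{Switching} them means replacing them by $yz'$ and $y'z$, which gives another lift. A new cycle either contains a path of $G$ joining $e$ to $e'$, or consists of the two new edges, a $y$--$z$ path of $G-e$ and a $y'$--$z'$ path of $G-e'$. So every new cycle has length at least $\min\{g,2\girth(G)\}$.

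Start with any lift containing a cycle $O$ of length $g$ that winds around the chosen cycle of $X_0$. While the girth is less than $g$, pick an edge outside $O$ on a shortest cycle, and switch it with a far edge outside $O$. This is possible since $N>\beta+g$. Each step decreases the number of cycles of the current minimum length and creates no shorter cycle, so we end with a lift of girth exactly $g$ containing $O$.

Let $G_0$ be the part of this lift that lies over $X_0$. For a permutation $\pi$ of $[N]$, let $G_\pi$ be obtained from $G_0$ by adding the edges $(u,i)(v,\pi(i))$, $i\in[N]$. Let $\Pi$ be the non-empty set of those $\pi$ for which $G_\pi$ has girth at least $g$, and hence exactly $g$. From now on $\pi$ is uniformly random in $\Pi$.

\begin{claim}\label{cl:spread}
Condition on $m<N-\beta$ pairs $(i,\pi(i))$. For any other pair $(i,j)$, the probability that $\pi(i)=j$ is at most $1/(N-m-\beta)$.
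\end{claim}

Indeed, if $\pi(i)=j$, we can switch the corresponding edge with any of at least $N-m-\beta$ far edges that are not conditioned on. Each switching gives an element of $\Pi$ that satisfies the conditioning, and from which $\pi$ and the switching can be recovered. This proves Claim \ref{cl:spread}.

Applying the claim for $m=0,\ldots,N-\beta-1$ shows that each element of $\Pi$ has probability at most $1/(N-\beta)!$. Since $\beta\log N\le N$ for large $g$, we obtain
\begin{equation}\label{eq:Pi}
|\Pi|\ge(N-\beta)!\ge e^{-2N}N^N.
\end{equation}

\medskip\noindent\emph{Most $G_\pi$ cannot be labelled.}
Fix $D$ non-backtracking walks of length $k$ from $v$ to $u$ in $X_0$. Let $\Sigma$ be the set of pairs $(i,j)$ such that one of these walks lifts to a path of $G_0$ from $(v,i)$ to $(u,j)$. As $2k<g$, this path is unique, and $\Sigma$ is $D$-regular.

Suppose that $G_\pi$ has a $C'(\lambda)$-labelling with $L$ labels. Colour $(i,j)\in\Sigma$ with the word read along its path, followed by the label of the edge from $(u,j)$ to $(v,\pi(j))$. No letter of this word is followed by its inverse, so there are at most $L(L-1)^k\le M$ colours. A route realized by $\pi$ yields a non-backtracking walk of length $r(k+1)$ in $G_\pi$, whose word is the concatenation of the colours of the route. By \eqref{eq:par}, this walk is a path of length at least $\lambda g$. Distinct routes yield distinct paths, so $\pi$ is separating for this colouring.

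The colouring is determined by the labels of $G_0$ and by one more label at each vertex $(u,j)$. So over all $\pi$ and all labellings, at most $L^{|E(X)|N}$ colourings arise. Apply Proposition \ref{prop:perm} to each of them, with $C=|E(X)|\log L+3$. It follows that $G_\pi$ has a $C'(\lambda)$-labelling with $L$ labels for at most $e^{-3N}N^N$ permutations $\pi\in\Pi$. By \eqref{eq:Pi}, this event has probability at most $e^{-N}$.

\medskip\noindent\emph{Most $G_\pi$ have diameter at most $Ag$.}
Fix two vertices $x$ and $y$, and write $\Sigma(i)=\{j:(i,j)\in\Sigma\}$. Choose $i_0$ such that $(v,i_0)$ is at distance at most $c$ from $x$ in $G_0$, and let $U_0=\Sigma(i_0)$. We build disjoint sets $U_0,U_1,\ldots$, whose elements are called \emph{used} as soon as they are added. While $|U_l|\le N/(16D^2)$, we reveal the values $\pi(i)$, $i\in U_l$, one at a time, and add $\Sigma(\pi(i))$ to $U_{l+1}$ whenever it contains no used element. We abort if at the end of this round $|U_{l+1}|<D|U_l|/2$.

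Until we abort, the sets grow geometrically, so during round $l$ at most $2D|U_l|\le N/(8D)$ elements are used. Thus at most $N/8$ values of $\pi(i)$ would be rejected, and by Claim \ref{cl:spread} each has conditional probability at most $2/N$. Each step therefore succeeds with conditional probability at least $\frac34$. By the Azuma--Hoeffding inequality, round $l$ aborts with probability at most $e^{-|U_l|/8}\le e^{-D/8}$.

If we never abort, then after $l\le\log N/\log(D/2)$ rounds we reach a set $U=U_l$ of size greater than $N/(16D^2)$, on which no value of $\pi$ has been revealed. The vertices $(u,i)$ with $i\in U$, and the vertices $(v,j)$ with $j$ a revealed value, are at distance at most $c+k+l(k+1)$ from $x$.

By Claim \ref{cl:walks} with $j=3k$, and since $6k+4c<g$, there is a set $J$ of $D^3$ indices $j$ such that $(v,j)$ is at distance at most $3k+2c$ from $y$ in $G_0$. If no element of $J$ is a revealed value, we reveal the preimages $\pi^{-1}(j)$, $j\in J$, one at a time, until one of them lies in $U$. When $m$ pairs have been revealed in total, we have $m\le N/(8D)+D^3<N-\beta$. By Claim \ref{cl:spread} and \eqref{eq:par}, the next attempt fails with probability at most
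\[
\frac{N-m-|U|}{N-m-\beta}\le1-\frac{|U|-\beta}N\le1-\frac1{32D^2}.
\]
So all the attempts fail with probability at most $e^{-D/32}$.

A union bound over the $O(N^2)$ pairs $x,y$ now shows that, with probability $1-o(1)$ as $g\to\infty$,
\[
\diam(G_\pi)\le\frac{(k+1)\log N}{\log(D/2)}+4k+3c+1=\Big(\frac{a\log d}{\log\rho}+\frac{4\lambda}r+o(1)\Big)g.
\]
By \eqref{eq:r}, this is at most $Ag$ for large $g$.

\smallskip

We have shown that for every large multiple $g$ of $c_0$, some $G_\pi$ is a $\Delta$-regular graph of girth $g$ and diameter at most $Ag$ with no $C'(\lambda)$-labelling with $L$ labels. Taking large values of $g$ that differ by at least $1/\lambda$ gives the required admissible sequence.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:main} leaves two cases undecided. The first is $L=\Lambda+1$, which only arises when $\Lambda$ is an odd integer, and where our results determine the optimal number of labels only up to an additive $2$. The second is $A\le1$. There the upper bounds remain valid, but our construction does not apply, since the switchings need many more than $d^g$ vertices.

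The lower bound concerns the worst sequence with given parameters. For a particular sequence of $\Delta$-regular graphs with $b^{(1+o(1))g_n}$ vertices, comparing the numbers of paths and words gives $L-1\ge d\,b^{1/\lambda}$, while Theorem \ref{thm:size} needs $L-1>d^2b^{1/\lambda}$. It would be interesting to know whether algebraic families, such as Ramanujan graphs, have labellings that beat the second bound.

Finally, Theorem \ref{thm:main}(iii) is a statement about $C'(\lambda)$-labellings. It does not rule out isometric embeddings of the same graphs in Cayley graphs of smaller degree obtained by other means. The question raised in \cite{EG} for the weaker $C(k)$ condition is also not addressed here.

\end{document}
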